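# A short algebraic proof of the Lusztig–Yun theorem on $(-q)$-analogues of weight multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Yun used the geometric Satake equivalence to prove that $P^\sigma_{d_\mu,d_\lambda}(q)=P_{d_\mu,d_\lambda}(-q)$ in an affine Weyl group. We deduce this identity from the algebraic definition of the polynomials and the Bernstein relations. The proof is uniform in the root system and uses no sheaf theory.

## 1. Introduction

Let $W=Q\rtimes W_0$ be an irreducible affine Weyl group, and let $w_0$ be the longest element of the finite Weyl group $W_0$. For dominant $\lambda\in Q$, let $d_\lambda=t_\lambda w_0$ be the longest element of $W_0t_\lambda W_0$. Let $*$ be the automorphism of $W$ given by conjugation by $-w_0$. Write $P_{y,w}$ for the Kazhdan–Lusztig polynomials [KL], and $P^\sigma_{y,w}$ for the polynomials attached to $*$-twisted involutions by Lusztig and Vogan [LV, L12]. By [L83], $P_{d_\mu,d_\lambda}(q)$ is a $q$-analogue of a weight multiplicity.

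**Theorem 1** (Lusztig–Yun [LY, Theorem 1.3]). *For all dominant $\lambda,\mu\in Q$,*
$$P^\sigma_{d_\mu,d_\lambda}(q)=P_{d_\mu,d_\lambda}(-q).$$

**Previous work.** Lusztig conjectured this identity and proved special cases algebraically [L12, §8]. The only complete proof I know of is the one in [LY]. It interprets $P^\sigma$ as a trace on local intersection cohomology. It then computes the trace using the geometric Satake equivalence, Tannakian duality and loop groups of compact groups.

Zhu later used the identity to prove geometric Satake in mixed characteristic. He asked for a direct proof, noting that one would yield a purely local proof of geometric Satake in both equal and mixed characteristic [Z, Introduction].

**What is new.** We give such a direct proof. We show that discarding all basis elements except the twisted involutions commutes, up to sign, with the bar operator on the spherical Hecke algebra with parameter $-q$. This follows from three identities (Proposition 3), each proved by a short computation with lengths. The argument also proves the generalization [LY, Theorem 6.3], and the second main result [LY, Theorem 1.5] follows in a few lines (§5).

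Apart from standard facts about Coxeter groups and Hecke algebras, we quote only the statements of [L12] that define $P^\sigma$. These hold for every Coxeter group and are proved there by elementary algebra. We use no result of [LY].

The Hecke algebra half of Proposition 3 belongs to the classical theory of Hall–Littlewood polynomials, where (B) is the straightening rule; see [NR]. We include its proof. For $GL_n$, the same rule with parameter $-q$ appears in Corato-Zanarella's treatment [CZ] of Hironaka's Hecke module of $p$-adic hermitian matrices [H]. Identity (A) for the involution module can also be extracted from [L12, §5] and [LY, §5], which use exponents and orders of finite groups of Lie type. We prove it directly.

## 2. Definitions and quoted results

### 2.1. The group

Let $R$ be an irreducible reduced root system with positive roots $R^+$, and put $N=|R^+|$. Let $W_0$ be its Weyl group, with simple reflections $J$. Let $Q\subset X$ be the root and weight lattices, and let $X^+$ be the set of dominant weights. The simple reflections $S\supset J$ of $W=Q\rtimes W_0$ are the reflections in the walls of the alcove
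$$\mathfrak a=\{\xi:\ -1<\langle\xi,\beta^\vee\rangle<0\ \text{ for all }\beta\in R^+\}.$$
This is the setting of [LY], with the same notion of dominance.

Let $\widehat W$ be the group of all maps $\xi\mapsto\lambda\pm x\xi$ with $\lambda\in X$ and $x\in W_0$. Then $\widehat W=W\rtimes\Omega$, where $\Omega$ is the stabilizer of $\mathfrak a$. The element $\iota=-w_0$ lies in $\Omega$. The length $\ell(g)$ is the number of affine root hyperplanes separating $\mathfrak a$ from $g\mathfrak a$. For $\delta\in\Omega$, we transport the Bruhat order and the polynomials $P$ to $W\delta$ by $w\mapsto w\delta$.

We use the following standard fact, for $s\in S$:
$$gs>g\ \text{ and }\ sg'>g'\quad\Longrightarrow\quad\ell(gsg')>\ell(gg').\tag{1}$$
Indeed, $gsg'=gg'\cdot g'^{-1}sg'$, and $gg'$ sends the positive affine root $g'^{-1}\alpha_s$ to the positive affine root $g\alpha_s$.

For $\lambda\in X$ put
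$$t_\lambda(\xi)=\lambda+\xi,\qquad z_\lambda(\xi)=\lambda-\xi,\qquad h(\lambda)=\sum_{\beta\in R^+}\langle\lambda,\beta^\vee\rangle.$$
The function $h$ is linear and takes the value $2$ on simple roots. Each $z_\lambda$ is an involution, and
$$t_\nu z_\lambda t_{-\nu'}=z_{\lambda+\nu+\nu'},\qquad xz_\lambda x^{-1}=z_{x\lambda}\quad(x\in\pm W_0).$$
Counting hyperplanes gives
$$\ell(t_\lambda)=h(\lambda),\qquad \ell(z_\lambda)=h(\lambda)+N\qquad(\lambda\in X^+).\tag{2}$$

Let $\lambda\in X^+$. The alcove $z_\lambda\mathfrak a$ lies in the dominant chamber, so every $s\in J$ is a left descent of $z_\lambda$, and hence also a right descent. Thus $z_\lambda$ is the unique longest element of $D_\lambda=W_0z_\lambda W_0$. The coset $Wz_\lambda$ is the union of the $D_\mu$ with $\mu\in X^+\cap(\lambda+Q)$. The stabilizer $W_\lambda$ of $\lambda$ in $W_0$ is generated by the $s\in J$ that fix $\lambda$.

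### 2.2. Two Hecke algebras

We work over $\mathbb Q(v)$ and put
$$p=v^2,\qquad q=-p.$$
For $r\in\{v,p\}$, let $\mathcal H_r$ be the algebra with basis $H_g$ $(g\in\widehat W)$ and relations
$$H_gH_{g'}=H_{gg'}\ \text{ if }\ell(gg')=\ell(g)+\ell(g'),\qquad (H_s-r)(H_s+r^{-1})=0\quad(s\in S).$$
Put $T_g=r^{\ell(g)}H_g$. Then $\mathcal H_v$ is the Hecke algebra with parameter $-q$, and $\mathcal H_p$ is the one with parameter $q^2$. The bar involution is given by $\bar v=v^{-1}$ and $\overline{H_g}=H_{g^{-1}}^{-1}$.

The following notation applies to both algebras. The symmetrizer $U=\sum_{x\in W_0}r^{-\ell(x)}\overline{H_x}$ satisfies
$$H_sU=UH_s=rU\quad(s\in J),\qquad \overline U=r^{2N}U,\qquad H_\iota U=UH_\iota.\tag{3}$$
The Bernstein elements $\theta_\nu$ $(\nu\in X)$ are defined by $\theta_{\nu+\nu'}=\theta_\nu\theta_{\nu'}$ and by $\theta_\nu=H_{t_\nu}$ for $\nu\in X^+$.

Whenever $\alpha$ is a simple root, $s$ denotes its reflection and $\omega$ its fundamental weight. We put
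$$\gamma=\omega+s\omega=2\omega-\alpha,\qquad u=st_\omega.$$
The weight $\gamma$ is dominant and fixed by $s$. The wall of $s$ separates $\mathfrak a$ from $t_\omega\mathfrak a$, so $\ell(u)=h(\omega)-1$. Hence
$$H_u=H_s^{-1}\theta_\omega,\qquad h(\gamma)=2\ell(u).\tag{4}$$
We use the Bernstein relations [L89] in the form
$$H_s\theta_{s\omega}H_s=\theta_\omega,\qquad H_s\text{ commutes with }\theta_\nu+\theta_{s\nu}\quad(\nu\in X).\tag{5}$$
To check these in our conventions, note that $u^2=t_\gamma$. So $H_u^2=\theta_\gamma$ by (4). This is the first relation, and it implies the second for $\nu=\omega$. For dominant $\nu$ fixed by $s$, we have $H_s\theta_\nu=H_{st_\nu}=\theta_\nu H_s$. These $\theta_\nu^{\pm1}$ and $\theta_\omega+\theta_{s\omega}$ generate all $s$-symmetric combinations of the $\theta$'s.

### 2.3. The involution module

Let $\mathcal I=\{y\in\widehat W:y^2=1\}$. For $w\in W$ and $\delta\in\Omega$, we have $w\delta\in\mathcal I$ exactly when $\delta^2=1$ and $w$ is a twisted involution for conjugation by $\delta$.

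Let $M$ be the direct sum, over these $\delta$, of the Lusztig–Vogan modules with scalars extended to $\mathbb Q(v)$. We write $a_{w\delta}$ for the basis element $a_w$ of the summand $\delta$, and we index $P^\sigma$ in the same way. Thus $M$ has basis $(a_y)_{y\in\mathcal I}$.

For $s\in S$ and $y\in\mathcal I$, put $s\bullet y=sy$ if $sy=ys$, and $s\bullet y=sys$ otherwise. In the second case $\ell(sys)=\ell(y)\pm2$. Theorems 0.1, 0.2 and 0.4 of [L12] now read as follows.

**(M1)** The Hecke algebra of $W$ with parameter $q^2$ acts on $M$ by
$$(T_s+1)a_y=c\,(a_y+a_{s\bullet y}),\qquad 
c=\begin{cases}q+1&\text{if }sy=ys,\ sy>y,\\ q^2-q&\text{if }sy=ys,\ sy<y,\\ 1&\text{if }sy\ne ys,\ sy>y,\\ q^2&\text{if }sy\ne ys,\ sy<y.\end{cases}$$
These rules are invariant under conjugation by $\Omega$. So setting $T_\delta a_y=a_{\delta y\delta^{-1}}$ for $\delta\in\Omega$ makes $M$ an $\mathcal H_p$-module.

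**(M2)** The semilinear bar operator on $M$ satisfies $\overline{T_sm}=\overline{T_s}\,\overline m$ and is given by
$$\overline{a_y}=(-1)^{\ell(y)}T_y^{-1}a_y.$$
For $y=w\delta$ this is the formula $\overline{a_w}=(-1)^{\ell(w)}T_{w^{-1}}^{-1}a_{w^{-1}}$, by which the operator is constructed in [L12, §3].

**(M3)** For $z\in\mathcal I$, the $P^\sigma_{y,z}$ $(y\in\mathcal I,\ y\le z)$ are the unique polynomials in $\mathbb Z[q]$ such that:

- $P^\sigma_{z,z}=1$, and $\deg P^\sigma_{y,z}\le(\ell(z)-\ell(y)-1)/2$ for $y<z$;
- the element $C^\sigma_z=\sum_yP^\sigma_{y,z}(q)a_y$ satisfies $\overline{C^\sigma_z}=q^{-\ell(z)}C^\sigma_z$.

We use the basis $b_y=v^{-\ell(y)}a_y$. Substituting $q=-p$ and $H_s^{-1}=p^{-1}(T_s+1)-p$ in (M1) gives
$$H_s^{-1}b_y=b_{sys}\qquad\text{if }sy\ne ys,\ sy<y,\tag{6}$$
$$H_s^{-1}b_y=b_y+(v+v^{-1})b_{sy}\qquad\text{if }sy=ys,\ sy<y.\tag{7}$$
It follows that
$$H_gb_y=b_{gyg^{-1}}\qquad\text{if }\ell(gyg^{-1})=\ell(y)+2\ell(g).\tag{8}$$
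Indeed, along a reduced word for $g$, each conjugation by a simple reflection must raise the length by $2$, so (6) applies at every step.

## 3. The theorem follows from three identities

We prove the following statement.

**Theorem 2.** *If $\lambda\in X^+$, $y\in\mathcal I$ and $y\le z_\lambda$, then $P^\sigma_{y,z_\lambda}(q)=P_{y,z_\lambda}(-q)$.*

For dominant $\lambda\in Q$ we have $z_\lambda=d_\lambda\iota$, so Theorem 1 is the case $\lambda\in Q$, $y=z_\mu$. The other cosets of $Q$ in $X$ give [LY, Theorem 6.3].

By (2) and (8), $\theta_\nu b_{z_\lambda}=b_{z_{\lambda+2\nu}}$ for $\lambda,\nu\in X^+$. For any $\lambda\in X$, define
$$e_\lambda=\theta_{-\nu}\,b_{z_{\lambda+2\nu}},\qquad\text{where $\nu\in X$ is such that }\lambda+2\nu\in X^+.$$
This does not depend on $\nu$: compare two choices with a third that exceeds each of them by a dominant weight. We obtain
$$\theta_\nu e_\lambda=e_{\lambda+2\nu}\quad(\lambda,\nu\in X),\qquad e_\lambda=b_{z_\lambda}\quad(\lambda\in X^+).\tag{9}$$
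For $\lambda\in X$ put
$$E_\lambda=Ue_\lambda\in M,\qquad F_\lambda=U\theta_\lambda H_{z_0}U\in\mathcal H_v.$$
Since $H_{z_0}=H_\iota H_{w_0}$ and $z_\lambda=t_\lambda z_0$, formulas (2) and (3) give
$$F_\lambda=v^NU\theta_\lambda UH_\iota\quad(\lambda\in X),\qquad F_\lambda=UH_{z_\lambda}U\quad(\lambda\in X^+).\tag{10}$$

**Proposition 3.**

**(A)** *For $\lambda\in X^+$, put $k_\lambda=v^{-\ell(z_\lambda)}\sum_{x\in W_\lambda}p^{-\ell(x)}\ne0$. Then*
$$F_\lambda=k_\lambda\sum_{g\in D_\lambda}T_g,\qquad E_\lambda=k_\lambda\sum_{y\in D_\lambda\cap\mathcal I}a_y.$$

**(B)** *For $\lambda\in X$ and every simple root $\alpha$, both $Y=F$ and $Y=E$ satisfy*
$$p\,(Y_{s\lambda}+Y_{\lambda-\alpha})=Y_\lambda+Y_{s\lambda+\alpha}.$$

**(C)** *For $\lambda\in X^+$,*
$$\overline{F_\lambda}=p^NF_{w_0\lambda},\qquad \overline{E_\lambda}=(-1)^{\ell(z_\lambda)}p^NE_{w_0\lambda}.$$

The proposition is proved in §4.

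*Proof of Theorem 2.* Let $\pi:\mathcal H_v\to M$ be the linear map with $\pi(T_g)=a_g$ for $g\in\mathcal I$ and $\pi(T_g)=0$ otherwise. We claim that
$$\pi(F_\mu)=E_\mu\qquad\text{for all }\mu\in X.\tag{11}$$

The differences $Y_\mu=\pi(F_\mu)-E_\mu$ satisfy the relation in (B), and they vanish on $X^+$ by (A). Suppose they do not all vanish. In a sufficiently large $W_0$-invariant ball, choose $\mu$ with $Y_\mu\ne0$ and $h(\mu)$ maximal. Then $\mu$ is not dominant, so $s\mu=\mu+n\alpha$ with $n\ge1$ for some simple root $\alpha$. The weights $\mu+\alpha,\dots,\mu+n\alpha$ lie in the ball by convexity, so $Y$ vanishes on them. Relation (B) for $\lambda=s\mu$ now reads $pY_\mu=0$ if $n>1$, and $2pY_\mu=0$ if $n=1$. This contradiction proves (11).

Fix $\lambda\in X^+$ and put $z=z_\lambda$. Let $\mathcal S$ be the span of the $F_\mu$ with $\mu\in X^+\cap(\lambda+Q)$. For these $\mu$ we have $\ell(z_\mu)\equiv\ell(z)\pmod 2$ by (2). So (C) and (11) give
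$$\overline{\pi(f)}=(-1)^{\ell(z)}\,\pi(\bar f)\qquad(f\in\mathcal S).\tag{12}$$

The Kazhdan–Lusztig element $C_z=\sum_{g\le z}P_{g,z}(p)T_g\in\mathcal H_v$ satisfies $\overline{C_z}=p^{-\ell(z)}C_z$. Every $s\in J$ is a left and right descent of $z$, so the coefficients of $C_z$ are constant on $W_0$-double cosets [KL, (2.3.g)]. Hence $C_z\in\mathcal S$ by (A). By (12), the element
$$\pi(C_z)=\sum_{y\in\mathcal I,\ y\le z}P_{y,z}(-q)\,a_y$$
satisfies $\overline{\pi(C_z)}=(-p)^{-\ell(z)}\pi(C_z)=q^{-\ell(z)}\pi(C_z)$. Its coefficients have the normalization and degree bounds in (M3), by the definition of $P_{y,z}$. Therefore $\pi(C_z)=C^\sigma_z$. ∎

## 4. Proof of Proposition 3

### Proof of (A)

Put $z=z_\lambda$.

*The element $F_\lambda$.* It is supported on $D_\lambda$, and $T_sF_\lambda=F_\lambda T_s=pF_\lambda$ for $s\in J$. So it is a multiple of $\sum_{g\in D_\lambda}T_g$, and it remains to find the coefficient of $H_z$.

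Since $z$ is longest in $D_\lambda$, we have $\overline{H_x}H_z=H_{xz}$ and $H_z\overline{H_x}=H_{zx}$ for $x\in W_0$. Thus
$$F_\lambda=\sum_{x\in W_0}v^{-\ell(x)}H_{xz}U.$$
The term indexed by $x$ is supported on $xzW_0$, whose elements send $0$ to $x\lambda$. So it can involve $H_z$ only if $x\in W_\lambda$. In that case $xz=zx$, and the term equals $v^{-\ell(x)}H_z\overline{H_x}U=p^{-\ell(x)}H_zU$. As $H_z$ has coefficient $1$ in $H_zU$, the formula for $F_\lambda$ follows.

*The element $E_\lambda$.* It is supported on $D_\lambda\cap\mathcal I$, and $(T_s+1)E_\lambda=(q^2+1)E_\lambda$ for $s\in J$. By (M1), its coefficients at $a_y$ and $a_{s\bullet y}$ are therefore equal. Left and right descents of an involution coincide, so every involution $y\ne z$ in $D_\lambda$ has $s\bullet y>y$ for some $s\in J$. Hence $E_\lambda$ is a multiple of $\sum_{y\in D_\lambda\cap\mathcal I}a_y$.

Let $c_x$ be the coefficient of $b_z$ in $\overline{H_x}b_z$. Since $E_\lambda=\sum_{x\in W_0}p^{-\ell(x)}\overline{H_x}b_z$, it remains to show that $c_x=1$ for $x\in W_\lambda$ and $c_x=0$ otherwise.

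We first show, for $x\in W_0$:
$$\text{if $b_y$ occurs in $\overline{H_x}b_z$, then }\ \ell(yx)\ge\ell(z)-\ell(x).\tag{13}$$
This is clear for $x=1$. Let $s\in J$ with $sx>x$, so that $\overline{H_{sx}}=H_s^{-1}\overline{H_x}$. If $b_{y'}$ occurs in $H_s^{-1}b_y$, then by (M1) and (6) we have
$$y'=sys,\qquad\text{or}\qquad y'=ys,\qquad\text{or}\qquad y'=y\ \text{ with }ys>y.$$
Accordingly $y'sx$ equals $syx$, $yx$ or $ysx$. In each case $\ell(y'sx)\ge\ell(yx)-1$; in the last case this follows from (1). So (13) holds by induction.

Continue to assume $sx>x$. Write $s\bullet z=z's$, where $z'=z$ if $s\lambda=\lambda$, and $z'=sz$ otherwise. In both cases $z'$ is the longest element of $z'W_0$. In the second case this holds because $szW_0\subset D_\lambda\setminus\{z\}$ and $\ell(sz)=\ell(z)-1$. Hence
$$\ell\big((s\bullet z)x\big)=\ell(z')-\ell(sx)<\ell(z)-\ell(x).$$
By (13), $b_{s\bullet z}$ does not occur in $\overline{H_x}b_z$. So $c_{sx}$ is $c_x$ times the coefficient of $b_z$ in $H_s^{-1}b_z$. That coefficient is $1$ if $s\lambda=\lambda$, by (7), and $0$ otherwise, by (6). Induction along a reduced word gives the required values of $c_x$. ∎

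### Proof of (B)

*The elements $F$.* Multiply the first relation of (5) by $\theta_\nu+\theta_{s\nu}$, with $\nu=\lambda-\omega$. This gives
$$H_s(\theta_{s\lambda}+\theta_{\lambda-\alpha})H_s=\theta_\lambda+\theta_{s\lambda+\alpha}.$$
Now multiply by $U$ on both sides and use (3) and (10).

*The elements $E$.* Since $UH_s^{-1}=p^{-1}U$ in $\mathcal H_p$, it suffices to show that
$$\Delta_\lambda:=e_{s\lambda}+e_{\lambda-\alpha}-H_s^{-1}(e_\lambda+e_{s\lambda+\alpha})$$
vanishes for all $\lambda\in X$. The definition, together with (5) and (9), gives
$$\Delta_\lambda=\Delta_{s\lambda+\alpha},\qquad(\theta_\nu+\theta_{s\nu})\Delta_\lambda=\Delta_{\lambda+2\nu}+\Delta_{\lambda+2s\nu}.\tag{14}$$

Put $n=\langle\lambda,\alpha^\vee\rangle$. The first identity in (14) exchanges the cases $n$ and $2-n$. So we may assume $n\ge1$ and argue by induction on $n$.

If $n\ge3$, the inductive hypothesis gives
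$$\Delta_\lambda+\Delta_{\lambda-2\alpha}=(\theta_\omega+\theta_{s\omega})\Delta_{\lambda-2\omega}=0.$$
For $n=3$ the left side is $2\Delta_\lambda$, because $\lambda-2\alpha=s\lambda+\alpha$. For $n\ge4$ the term $\Delta_{\lambda-2\alpha}$ belongs to the case $n-4$ and vanishes by induction; here the case $0$ is equivalent to the case $2$. Either way $\Delta_\lambda=0$.

It remains to treat $n=1$ and $n=2$. If $s\nu=\nu$, then (14) gives $\theta_\nu\Delta_\lambda=\Delta_{\lambda+2\nu}$. Taking for $\nu$ a large multiple of the sum of the fundamental weights other than $\omega$, we may assume that $\lambda$ is dominant. Since $sz_\lambda s=z_{s\lambda}\ne z_\lambda$, formula (6) applies:
$$H_s^{-1}e_\lambda=b_{z_{s\lambda}},\qquad \ell(z_{s\lambda})=\ell(z_\lambda)-2.\tag{15}$$

*Case $n=1$.* Here $s\lambda=\lambda-\alpha$, so $\Delta_\lambda=2(e_{s\lambda}-b_{z_{s\lambda}})$. The weight $s\lambda+2\omega=\lambda+\gamma$ is dominant. Conjugation by $t_\omega$ takes $z_{s\lambda}$ to $z_{\lambda+\gamma}$, and it raises the length by $h(\gamma)+2=2\ell(t_\omega)$. By (8) and (9),
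$$\theta_\omega b_{z_{s\lambda}}=e_{\lambda+\gamma}=\theta_\omega e_{s\lambda}.$$
Hence $\Delta_\lambda=0$.

*Case $n=2$.* The weights $\mu=\lambda-\alpha=s\lambda+\alpha$ and $\kappa=\mu+\gamma=s\lambda+2\omega$ are dominant and fixed by $s$. By (15), and by (7) for $y=z_\mu$,
$$\Delta_\lambda=e_{s\lambda}-b_{z_{s\lambda}}-(v+v^{-1})b_{sz_\mu}.$$
Conjugation by $u=st_\omega$ gives
$$uz_{s\lambda}u^{-1}=sz_\kappa s=z_\kappa,\qquad u(sz_\mu)u^{-1}=t_{s\omega}z_\mu t_{-\omega}\,s=z_\kappa s=sz_\kappa.$$
We have $\ell(z_{s\lambda})=\ell(z_\mu)$ by (2) and (15), and $s$ is a descent of both $z_\mu$ and $z_\kappa$. So both conjugations raise the length by $h(\gamma)=2\ell(u)$, and (8) applies to them. Also $H_ue_{s\lambda}=H_s^{-1}e_\kappa$ by (4) and (9). Therefore
$$H_u\Delta_\lambda=H_s^{-1}b_{z_\kappa}-b_{z_\kappa}-(v+v^{-1})b_{sz_\kappa},$$
which is zero by (7). Hence $\Delta_\lambda=0$. ∎

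### Proof of (C)

The weight $\lambda^*=-w_0\lambda$ is dominant, and $z=z_\lambda$ factors as $\iota\,t_{\lambda^*}w_0$ with lengths adding. So in both Hecke algebras
$$H_z^{-1}=H_{w_0}^{-1}\,\theta_{w_0\lambda}\,H_\iota.$$
Since $z^2=1$, we have $\overline{H_z}=H_z^{-1}$. By (3) and (10),
$$\overline{F_\lambda}=v^{4N}UH_z^{-1}U=v^{3N}U\theta_{w_0\lambda}UH_\iota=p^NF_{w_0\lambda}.$$

In $M$, formula (M2) reads $\overline{b_z}=(-1)^{\ell(z)}H_z^{-1}b_z$. Moreover $H_\iota b_z=e_{\lambda^*}$, and $\theta_{w_0\lambda}e_{\lambda^*}=e_{w_0\lambda}$ by (9). Hence
$$(-1)^{\ell(z)}\,\overline{E_\lambda}=p^{2N}UH_{w_0}^{-1}e_{w_0\lambda}=p^NE_{w_0\lambda}.\qquad∎$$

This completes the proof of Proposition 3, and with it the proofs of Theorems 1 and 2.

## 5. The $Z$-polynomials

Let $\chi:\mathcal H_v\to\mathbb Q(v)$ be the character $T_g\mapsto p^{\ell(g)}$. On the summand of $M$ indexed by $\iota$, define the linear form
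$$\zeta(a_y)=q^{\ell(y)}\Big(\frac{q-1}{q+1}\Big)^{\phi(y)}.$$
Here $\phi(y)$ is the dimension of the $(-1)$-eigenspace of the linear part of $y$, minus the same dimension for $\iota$. For dominant $\lambda\in Q$, the functions defined in [LY, §1.4] are
$$Z_{d_\lambda}(-q)=\chi(C_{z_\lambda}),\qquad Z^\sigma_{d_\lambda}(q)=\zeta(C^\sigma_{z_\lambda}).$$

**Corollary 4** ([LY, Theorem 1.5]). *For dominant $\lambda\in Q$,*
$$Z^\sigma_{d_\lambda}(q)/Z^\sigma_{w_0}(q)=Z_{d_\lambda}(-q)/Z_{w_0}(-q).$$

*Proof.* We have $\phi(sys)=\phi(y)$. If $sy=ys>y$, then $y$ fixes the affine root of $s$, so $\phi(sy)=\phi(y)+1$. Hence (M1) gives $\zeta(T_sm)=q^2\zeta(m)$.

For dominant $\mu\in Q$, the number $h(\mu)$ is even and $\phi(z_\mu)=\phi(z_0)$. It follows that
$$\zeta(E_\mu)=v^{h(\mu)}\zeta(E_0)\ne0,\qquad \chi(F_\mu)=v^{h(\mu)}\chi(F_0)\ne0.$$
By (11), $\zeta\circ\pi$ is a nonzero constant multiple of $\chi$ on the span of these $F_\mu$. Evaluate at $C_{z_\lambda}$ and at $C_{z_0}$, use $\pi(C_z)=C_z^\sigma$, and divide. ∎

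## References

Theorem and section numbers for [L12] and [LY] refer to the arXiv versions.

[CZ] M. Corato-Zanarella, *Spherical functions of symmetric forms and a conjecture of Hironaka*, arXiv:2311.00147.

[H] Y. Hironaka, *Spherical functions and local densities on hermitian forms*, J. Math. Soc. Japan 51 (1999), 553–581.

[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[L83] G. Lusztig, *Singularities, character formulas, and a $q$-analog of weight multiplicities*, Astérisque 101–102 (1983), 208–229.

[L89] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

[L12] G. Lusztig, *A bar operator for involutions in a Coxeter group*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 355–404; arXiv:1112.0969.

[LV] G. Lusztig and D. A. Vogan, Jr., *Hecke algebras and involutions in Weyl groups*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 323–354; arXiv:1109.4606.

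[LY] G. Lusztig and Z. Yun, *A $(-q)$-analogue of weight multiplicities*, J. Ramanujan Math. Soc. 28A (2013), 311–340; arXiv:1203.0521.

[NR] K. Nelsen and A. Ram, *Kostka–Foulkes polynomials and Macdonald spherical functions*, arXiv:math/0401298.

[Z] X. Zhu, *Affine Grassmannians and the geometric Satake in mixed characteristic*, Ann. of Math. (2) 185 (2017), 403–492; arXiv:1407.8519.
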